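\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cK}{\mathcal K}

\title{Optimal Conflict-Free Colorings of $K_5$-Minor-Free Graphs\\ and of Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $K_5$-minor-free graph has a conflict-free coloring with $4$ colors, computable in polynomial time, and that every graph of treewidth at most $w\ge1$ has one with $w+1$ colors. Here all vertices are colored, and every non-isolated vertex must see some color exactly once among its neighbors. Both bounds are optimal. The first was known for planar graphs, by a recent theorem of Hlin\v{e}n\'y and M\'alik. The second shows that the exact bound for outerplanar graphs is~$3$. Together they give the conflict-free analogue of Hadwiger's conjecture for $K_t$-minor-free graphs with $t\le5$. The proofs combine the Gallai--Edmonds decomposition with a Hall-type theorem for bipartite $K_5$-minor-free graphs.
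\end{abstract}

\section{Introduction}

Conflict-free colorings go back to Even, Lotker, Ron and Smorodinsky~\cite{Even}, who used them to model the assignment of frequencies to base stations. We study the version for open neighborhoods in graphs. A \emph{CFON coloring} gives a color to every vertex so that each non-isolated vertex sees some color exactly once among its neighbors. Adjacent vertices may share a color. In the weaker \emph{partial} version, vertices may be left uncolored.

\medskip
The basic lower bound is due to Abel et al.~\cite{Abel}: a CFON coloring of the $1$-subdivision of $K_k$ must give the $k$ branch vertices distinct colors. Upper bounds for planar and outerplanar graphs were obtained in~\cite{Abel,BK}, and Bodlaender, Kolay and Pieterse~\cite{BKP} proved the bound $2w+1$ for treewidth~$w$. Call a graph \emph{minor-$k$-colorable} if all its minors are properly $k$-colorable. Huang, Guo and Yuan~\cite{Huang} showed that such graphs have partial CFON colorings with $k$ colors, and hence CFON colorings with $k+1$ colors. This gives $5$ colors for $K_5$-minor-free graphs, $w+2$ for treewidth $w$, and $4$ for outerplanar graphs. Each of these bounds exceeds the lower bound by one; see Fabrici et al.~\cite{Fabrici} for the planar and outerplanar gaps. Hlin\v{e}n\'y and M\'alik~\cite{HM} recently removed the extra color for planar graphs, and asked how far their approach reaches beyond planarity.

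There has also been recent progress on the proper~\cite{JLS}, closed-neighborhood~\cite{SS1} and unique-maximum~\cite{SS2} variants for planar graphs. As far as we know, the three bounds just listed have not been improved.

\paragraph*{New contribution.}
We remove the extra color in all three cases.

\begin{theorem}\label{thm:main}
Every $K_5$-minor-free graph has a CFON coloring with at most four colors, and one can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:tw}
For every $w\ge1$, every graph of treewidth at most $w$ has a CFON coloring with at most $w+1$ colors. In particular, three colors suffice for $K_4$-minor-free graphs, and so for outerplanar graphs.
\end{theorem}

\begin{corollary}\label{cor:apex}
If $G$ becomes $K_5$-minor-free after deleting at most $j$ vertices, then $G$ has a CFON coloring with at most $4+j$ colors.
\end{corollary}

The $1$-subdivisions of complete graphs show that all these bounds are optimal. By Theorems~\ref{thm:main} and~\ref{thm:tw}, every minor-$k$-colorable graph with $k\le4$ has a CFON coloring with $k$ colors. We conjecture that this holds for every $k$, but we do not prove it for any $k\ge5$; see Section~\ref{sec:concl}.

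As in~\cite{Huang,HM}, we contract a matching, color the resulting minor, and then repair the unmatched vertices. Several local repairs are taken from~\cite{HM}: removing pendant triangles, completing a neighborhood to a wheel, exchanging a Kempe chain, and contracting a path on three vertices. The global argument is different. We let Hall's theorem decide which factor-critical components stay unmatched. We show that, apart from one exceptional configuration, each of them can be chosen to contain a part that is cut off by a small set behaving like a clique. The repairs then take place behind these sets and cannot interfere with each other. We do not use the theorem of~\cite{HM}, so we also obtain a new proof of it.

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:reducible} reduces the problem, for any number of colors, to finding one reducible component. Section~\ref{sec:lobes} studies the inside of a component. For $K_5$-minor-free graphs, Section~\ref{sec:global} finds a suitable component and Section~\ref{sec:local} shows that it is reducible. Section~\ref{sec:tw} does both for bounded treewidth. The proofs are assembled in Section~\ref{sec:completing}, and the algorithm is given in Section~\ref{sec:algo}.

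\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a vertex set with the subgraph it induces, and write $X+v$ and $X-v$ for adding and removing a vertex. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[x]=N(x)+x$.

\paragraph*{Colorings.}
In a coloring, a vertex $v$ is \emph{satisfied} if some color appears exactly once on $N(v)$. It is \emph{anchored} if exactly one of its neighbors has the color of $v$. Anchored vertices are satisfied.

Partition the vertices of a graph into connected sets, called \emph{cells}, and contract every cell. A \emph{cell coloring} is obtained by coloring the resulting minor properly and giving each vertex the color of its cell. The following observation underlies~\cite{Huang,HM} as well.

\begin{observation}\label{obs:cell}
In a cell coloring, adjacent vertices have the same color if and only if they lie in the same cell. So a vertex with exactly one neighbor in its cell is anchored.
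\end{observation}

\paragraph*{Matching-theoretic tools.}
A graph $Y$ is \emph{factor-critical} if $Y-u$ has a perfect matching for every vertex $u$. We use two standard facts~\cite{LP}. First, if $Y$ is factor-critical and $M$ is a perfect matching of $Y-u$, then every vertex is joined to $u$ by an $M$-alternating path of even length. Second, a factor-critical graph stays so when we attach a path of odd length by its two ends, or an odd cycle by one vertex.

\begin{theorem}[Gallai--Edmonds; see \cite{LP}]\label{thm:GE}
In every graph $G$ one can find, in polynomial time, a set $A$ with the following properties. Each component of $G-A$ has a perfect matching or is factor-critical, and the vertices of $A$ can be matched into pairwise distinct factor-critical components.
\end{theorem}

\paragraph*{Minors.}
The Wagner graph $V_8$ is the $8$-cycle with its four long diagonals.

\begin{theorem}[Wagner~\cite{Wagner}; for b) see also {\cite[Lemma 2.4]{Ma}}]\label{thm:wagner}\leavevmode
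\begin{enumerate}[label=\alph*)]
\item A graph is $K_5$-minor-free if and only if it is a spanning subgraph of a graph with a tree decomposition in which adjacent bags meet in cliques of size at most $3$, and every bag induces a planar graph or $V_8$.
\item A $3$-connected nonplanar $K_5$-minor-free graph other than $V_8$ has three vertices whose deletion leaves at least three components.
\end{enumerate}
\end{theorem}

By part a) and the Four Color Theorem~\cite{AH,RSST}, $K_5$-minor-free graphs are minor-$4$-colorable. Such a decomposition and a proper $4$-coloring can be found in polynomial time~\cite{KM,RSST}.

A vertex set $T$ \emph{roots a clique} in a graph if there are pairwise disjoint, pairwise adjacent connected sets, one containing each vertex of $T$.

\begin{lemma}[Wood and Linusson~\cite{WL}]\label{lem:triangle}
Three vertices fail to root a clique in a graph $J$ if and only if, for some vertex $y$, each component of $J-y$ contains at most one of them.
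\end{lemma}

The \emph{torso} of a vertex set $Q$ is the graph induced by $Q\cup N(Q)$, with edges added to make $N(Q)$ a clique.

\section{Reducible components}\label{sec:reducible}

Fix the number of colors $k\ge2$. A graph is \emph{trimmed} if each component has more than $k$ vertices, and no set $X$ with $2\le|X|\le k-1$ and $|N(X)|=1$ has a perfect matching.

\begin{lemma}\label{lem:trim}
Let a class of graphs be closed under deleting vertices. If its trimmed members have CFON $k$-colorings, then all its members do.
\end{lemma}

\begin{proof}
Use induction on the number of vertices. A component with at most $k$ vertices can be given distinct colors. So assume that there is no such component, and let $X$ be a set as above with $N(X)=\{z\}$. Then $k\ge3$, and $z$ has a neighbor outside $X$. Color $G-X$, and let $\omega$ be a color that $z$ sees exactly once. A perfect matching of $X$ has at most $(k-1)/2\le k-2$ edges. Give these edges distinct colors, avoiding $\omega$ and the color of $z$, and give each vertex of $X$ the color of its edge. Now the vertices of $X$ are anchored, and $z$ is still satisfied.
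\end{proof}

From here to the end of Section~\ref{sec:tw}, $G$ is a trimmed graph, $A$ is given by Theorem~\ref{thm:GE}, and $\cK$ is the set of factor-critical components of $G-A$.

\begin{definition}
A \emph{plan} for $K\in\cK$ is a partition of $K\cup N(K)$ into cells, each containing at most one vertex of $N(K)$. A $k$-coloring of $K\cup N(K)$ is \emph{compatible} with the plan if it is constant on cells, and differs on any two cells joined by an edge with an end in $K$.

The component $K$ is \emph{reducible} if it has a plan such that every compatible $k$-coloring can be changed on $K$ so that all vertices of $K$ are satisfied and no edge between $K$ and $A$ is monochromatic.
\end{definition}

Let $x\in K$ and let $M$ be a perfect matching of $K-x$. The \emph{groups} at $x$ are the edges of $M$ that meet $N(x)$, and the single vertices of $N(x)\cap A$. A group is \emph{light} if it contains exactly one neighbor of $x$. We call $x$ \emph{easy} if, for some $M$, there are at most $k-1$ groups at $x$ and one of them is light.

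\begin{lemma}\label{lem:easy}
A component containing an easy vertex is reducible.
\end{lemma}

\begin{proof}
Take as cells the edges of $M$ and the single vertices of $N(K)$, and add $x$ to a light group. In a compatible coloring, the color of this group appears on no other group, so $x$ is satisfied. Recolor $x$ with a color absent from all groups. Then the other vertices of $K$ are anchored, and no edge between $K$ and $A$ is monochromatic.
\end{proof}

A \emph{knot} in a graph is a set of five vertices $x_1,x_2,x_3,p_1,p_2$ such that, for three further vertices $a_1,a_2,a_3$,
\[
N(p_1)=N(p_2)=\{x_1,x_2,x_3\},\qquad N(x_i)=\{p_1,p_2,a_1,a_2,a_3\}-a_i .
\]
See Figure~\ref{fig:knot}. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} used this configuration to construct bipartite $K_5$-minor-free graphs in which all vertices of the larger side have degree four.

\begin{figure}[ht]
\centering
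\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},w/.style={circle,draw,inner sep=1.6pt}]
\node[w,label=above:$p_1$] (p1) at (-1,1.2) {};
\node[w,label=above:$p_2$] (p2) at (1,1.2) {};
\node[v,label=left:$x_1$] (x1) at (-2,0) {};
\node[v,label=right:$x_2$] (x2) at (0,0) {};
\node[v,label=right:$x_3$] (x3) at (2,0) {};
\node[w,label=below:$a_3$] (a3) at (-2,-1.2) {};
\node[w,label=below:$a_2$] (a2) at (0,-1.2) {};
\node[w,label=below:$a_1$] (a1) at (2,-1.2) {};
\foreach \p in {p1,p2} \foreach \x in {x1,x2,x3} \draw (\p)--(\x);
\draw (x1)--(a2)--(x3)--(a1)--(x2)--(a3)--(x1);
\end{tikzpicture}
\caption{A knot and its three neighbors.}\label{fig:knot}
\end{figure}

Consider a pair $(A',\cK')$ with $A'\subseteq A$, $\cK'\subseteq\cK$, and $N(K)\subseteq A'$ for all $K\in\cK'$. Its \emph{incidence graph} is the bipartite graph on $A'\cup\cK'$ in which each $K\in\cK'$ is adjacent to the vertices of $N(K)$. This is a minor of $G$. The pair is \emph{expanding} if $\cK'\neq\emptyset$ and every nonempty $S\subseteq A'$ has more than $|S|$ neighbors in the incidence graph. A \emph{simple knot} of the pair is a knot of the incidence graph in which $x_1,x_2,x_3$ are one-vertex members of $\cK'$.

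\begin{proposition}\label{prop:global}
Let $G$ be minor-$k$-colorable. Suppose that every expanding pair contains a reducible component or, if $k=4$, a simple knot. Then $G$ has a CFON $k$-coloring.
\end{proposition}

\begin{proof}
Start with $(A',\cK')=(A,\cK)$, and repeat the first applicable step below while $\cK'\ne\emptyset$.
\begin{enumerate}[label=(\arabic*)]
\item If a nonempty $S\subseteq A'$ has exactly $|S|$ neighbors in $\cK'$, match $S$ to these components and remove both from the pair.
\item If some $K\in\cK'$ is reducible, remove it.
\item Remove the five elements of a simple knot.
\end{enumerate}
Each step preserves Hall's condition for $A'$, and the property that $N(K)\subseteq A'$ for $K\in\cK'$. For (2) and (3) this uses that the pair is expanding, which holds because (1) does not apply. In particular, some step always applies, and we end with $A'=\emptyset$.

Now partition $V(G)$ into cells. For $a$ matched to $K$ in (1), choose a neighbor $v\in K$ of $a$, and take the edge $av$ and the edges of a perfect matching of $K-v$. In each component of $G-A$ outside $\cK$, take the edges of a perfect matching. For a knot from (3), take $\{p_1,x_1,x_2\}$ and $\{p_2,x_3\}$. For a component from (2), take the cells of its plan, uniting a cell that contains $a\in A$ with the cell of $a$. Every resulting cell contains at most one vertex of $A$. Choose a cell coloring $c$ with $k$ colors.

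This coloring is compatible with each plan, so we can change it on each component from (2) as the definition provides. These changes are independent, since the components are pairwise nonadjacent and colors on $A$ never change.

Next consider a knot from (3). The vertices $x_1,x_2$ see $c(p_1)$ exactly once, and $x_3$ sees $c(p_2)$ exactly once, so all three are satisfied. If a color is absent from $N(x_1)$, give it to $x_1$. Failing that, if a color is absent from $N(x_2)$, give it to $x_2$. Otherwise both neighborhoods contain all four colors, and so $c(a_1)=c(a_2)$. Then some color is absent from $N(x_3)$; give it to $x_3$, and give $c(p_2)$ to $x_1$. In each case exactly two edges at $x_1,x_2,x_3$ are monochromatic, one ending at $p_1$ and one at $p_2$.

Hence the vertices $x_i$ of the knots and the vertices of the components from (2) are satisfied. By Observation~\ref{obs:cell}, all other vertices are anchored.
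\end{proof}

\section{Lobes and ears}\label{sec:lobes}

A \emph{lobe} of $K\in\cK$ is either $K$ itself, or a component of $K-z$ for some vertex $z\in K$, called the \emph{root} of the lobe. For a lobe $X$ we always write
\[
Y=\begin{cases}X+z&\text{if $X$ has the root $z$,}\\ X&\text{if }X=K,\end{cases}
\qquad T=N(X),\qquad T_0=T\cap A=T\setminus Y .
\]
All components of $K-z$ have perfect matchings. It follows that $K-Y$ has a perfect matching and that $Y$ is factor-critical. So every perfect matching of $Y-x$ extends to one of $K-x$. Since $G$ is trimmed,
\begin{equation}\label{eq:trim}
|Y|\le k\quad\text{implies}\quad T_0\ne\emptyset .
\end{equation}
A lobe is a \emph{tip} if $Y$ has no cutvertex.

Let $\Pi$ be a partition of $T_0$. A \emph{solution for $\Pi$} is a $k$-coloring of $X\cup T$ such that:
\begin{enumerate}[label=(\roman*)]
\item two vertices of $T$ have the same color exactly when they lie in a common class of $\Pi$;
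\item every vertex of $X$ is satisfied, and no edge between $X$ and $T_0$ is monochromatic;
\item the root, if there is one, has exactly one neighbor of its own color in $X$.
\end{enumerate}

\begin{lemma}\label{lem:solution}
If a lobe of $K$ has a solution for every partition of $T_0$, then $K$ is reducible.
\end{lemma}

\begin{proof}
The plan consists of $Y$, the edges of a perfect matching of $K-Y$, and the single vertices of $N(K)$. Given a compatible coloring, let $\Pi$ be the partition of $T_0$ into color classes. The color of the root, if any, is absent from $T_0$. So after permuting colors, a solution for $\Pi$ agrees with the given coloring on $T$. Use it to recolor $X$. The root and the vertices of $K-Y$ are then anchored, and (ii) gives the rest.
\end{proof}

We construct solutions as follows. Take a minor-$k$-colorable graph $J'$ obtained from the torso of $X$ by adding edges. Partition $Y$ into cells, and let the classes of $\Pi$ be the remaining cells. As $T$ is a clique, a cell coloring of $J'$ satisfies (i) and has no monochromatic edge between $X$ and $T_0$. A vertex of $Y$ with exactly one $G$-neighbor in its cell meets its requirement in (ii) or (iii).

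Call $x\in X$ \emph{closed} if no perfect matching of $Y-x$ has an edge with exactly one end in $N(x)$. If $x$ is not closed, or has a neighbor in $A$, then it has a light group for some matching. Hence:

\begin{observation}\label{obs:closed}
If $x\in X$ has degree at most $k-1$ and is not easy, then $x$ is closed and has no neighbor in $A$.
\end{observation}

Let $x$ be closed, fix a perfect matching $M$ of $Y-x$, and put $B=N[x]\cap Y$. An \emph{ear} is an $M$-alternating path between two distinct vertices of $B-x$ whose interior is nonempty and lies in $Y-B$. Its first and last edges are not in $M$.

\begin{lemma}\label{lem:ear}
Let $X$ be a tip and let $x\in X$ be closed.
\begin{enumerate}[label=\alph*)]
\item Every $u\in B-x$ with a neighbor in $Y-B$ is an end of an ear.
\item Let $u,v$ be the ends of an ear, and $u',v'$ their partners in $M$. Then these four vertices are distinct, $u'v'$ is not an edge, and $Y-\{u',x,v'\}$ has a perfect matching in which $u$ and $v$ are matched into $Y-B$.
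\item If $x$ has exactly two neighbors in $Y$, then $Y$ is a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $R\subseteq Y-B$ be a maximal union of edges of $M$, possibly empty, such that $R+u$ is factor-critical. There is an edge $rs$ in $Y$ with $r\in R+u$ and $s\notin R+u$ that does not have both ends in $B$. This is the hypothesis if $R=\emptyset$, and otherwise it holds because $u$ is not a cutvertex. Let $P_0$ be an even alternating path from $u$ to $r$ in $R+u$. If $s\in B$, then $P_0+rs$ is an ear.

Otherwise, take an even alternating path from $x$ to $s$. Let $v$ be its last vertex in $R\cup B$, and let $P$ be its part from $v$ to $s$. Then $v\ne x$, and $P-v$ is a union of edges of $M$. If $v\in R+u$, then $P+sr$ is an odd path or cycle attached to $R+u$, contrary to the maximality of $R$. So $v\in B-u$, and $P_0$, $rs$ and $P$ form an ear.

b) If $uv\in M$, then switching $M$ along the cycle formed by the ear and $uv$ shows that $x$ is not closed. So the four vertices are distinct. Switching along the ear extended by $u'u$ and $vv'$ gives the required matching. If $u'v'$ were an edge, adding it would again show that $x$ is not closed.

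c) By b) there is no ear, so $Y=B$ by a).
\end{proof}

The next lemma uses the three-vertex contraction from Case~4C of~\cite{HM}.

\begin{lemma}\label{lem:triple}
In the situation of Lemma~\ref{lem:ear}\,b), suppose that $x$ has no neighbor in $A$. Suppose also that adding edges to the torso of $X$ yields a minor-$k$-colorable graph $J'$ in which $u$ is adjacent to all of $N_G(x)\setminus\{u,u',v'\}$. Then $K$ is reducible.
\end{lemma}

\begin{proof}
Partition $Y$ into the cell $\{u',x,v'\}$ and the edges of the matching from Lemma~\ref{lem:ear}\,b). Every vertex of $Y-x$ has exactly one $G$-neighbor in its cell. The cell of $u$ contains no other vertex of $N_G(x)$, and in $J'$ it is adjacent to every other cell meeting $N_G(x)$. So, for any $\Pi$, a cell coloring of $J'$ satisfies $x$ and is a solution. Apply Lemma~\ref{lem:solution}.
\end{proof}

\section{Global constraints in $K_5$-minor-free graphs}\label{sec:global}

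A \emph{pocket} of a graph $J$ is a nonempty connected set $Q$ such that $|N(Q)|\le3$ and $N(Q)$ roots a clique in $J-Q$. The torso of a pocket is a minor of $J$. Since branch sets lift from minors, every pocket of this torso that lies inside $Q$ is a pocket of $J$. Likewise, a pocket of a minor of $J$ lifts to a pocket of $J$ whenever its neighborhood consists of the same single vertices in both graphs.

\begin{lemma}\label{lem:expand}
Let $J$ be $K_5$-minor-free and let $Z\subseteq V(J)$ be connected. Suppose that after contracting $Z$ to a vertex $x_1$, there is a knot $\{x_1,x_2,x_3,p_1,p_2\}$ which is a pocket. Then there is $y\in Z$ such that every component of $Z-y$ is a pocket of $J$.
\end{lemma}

\begin{proof}
Passing to the torso of $Z\cup\{x_2,x_3,p_1,p_2\}$, we may assume that $a_1a_2a_3$ is a triangle. Suppose that there are two disjoint paths from $\{p_1,p_2\}$ to $\{a_2,a_3\}$ with nonempty interiors in $Z$. Split $Z$ into two adjacent connected sets $Z_1,Z_2$, where $Z_i$ contains the interior of the path from $p_i$. Then
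\[
Z_1+p_1,\quad Z_2+p_2,\quad\{x_2,a_1\},\quad\{x_3\},\quad\{a_2,a_3\}
\]
form a $K_5$-minor, a contradiction.

So, by Menger's theorem, one vertex $y$ meets all such paths. It lies in $Z$, because $Z$ is connected and adjacent to each of $p_1,p_2,a_2,a_3$. Let $R$ be a component of $Z-y$, and note that $Z-R$ is connected. Either $N(R)\subseteq\{y,p_1,p_2\}$ or $N(R)\subseteq\{y,a_2,a_3\}$. In the first case use the sets $(Z-R)\cup\{a_2,x_3\}$, $\{p_1,x_2\}$, $\{p_2\}$. In the second use $(Z-R)\cup\{p_1,x_2,x_3\}$, $\{a_2\}$, $\{a_3\}$. They show that $N(R)$ roots a clique in $J-R$.
\end{proof}

The following Hall-type statement is the core of the proof of Theorem~\ref{thm:main}. It shows that the example of~\cite{CSSS} is essentially the only one. The clique $T$ is included for the sake of the induction.

\begin{lemma}\label{lem:hall}
Let $J$ be a $K_5$-minor-free graph whose vertices are partitioned into $L$ and $D$. Let $T$ be a clique with $|T|\le3$ and $D\not\subseteq T$. Suppose that every edge with an end outside $T$ joins $L$ to $D$, and that
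\begin{equation}\label{eq:surplus}
|N(S)|>|S|\qquad\text{for every nonempty }S\subseteq L\setminus T .
\end{equation}
Then $J$ has a pocket disjoint from $T$ which is a single vertex of $D$, or a knot with $x_1,x_2,x_3\in D$.
\end{lemma}

\begin{proof}
Put $Q=V(J)\setminus T$. Take a counterexample with $|Q|$ minimum, and subject to this with $|T|$ minimum. If a pocket $Q'\subseteq Q$ meets $D$, then its torso, with the clique $N(Q')$, satisfies the hypotheses. Hence
\begin{equation}\label{eq:min}
\text{no proper subset of $Q$ that meets $D$ is a pocket.}
\end{equation}
So a pocket properly contained in $Q$ is a single vertex of $L$. Every component of $Q$ is a pocket, so $Q$ is connected. Also $N(Q)=T$, by the minimality of $|T|$.

\medskip\noindent\emph{Step 1. If $|S|\le2$ and $J-S$ is disconnected, then $|S|=2$ and $J-S$ has exactly two components, one of which is a single vertex of $L\cap Q$.}

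At most one component of $J-S$ meets $T$. Any other component is a proper subset of $Q$, as $N(Q)=T$. If $|S|\le1$, such a component is a pocket, and hence a vertex of $L$ of degree at most one. This contradicts~\eqref{eq:surplus}. So $|S|=2$, and every component is adjacent to both vertices of $S$. Each component disjoint from $T$ is therefore a pocket, and so is a vertex of $L$ with neighborhood $S$. By~\eqref{eq:surplus} there is at most one such vertex.

\medskip\noindent\emph{Step 2. Every $x\in D\cap Q$ has degree at least $4$, and every $x\in D\cap T$ has at least two neighbors in $Q$.}

Let $x\in D\cap Q$ have degree at most $3$. As $J$ is a counterexample, $\{x\}$ is not a pocket. Since $J-x$ is connected, $x$ has degree $3$, and Lemma~\ref{lem:triangle} gives $y$ such that each component of $J-\{x,y\}$ contains at most one neighbor of $x$. By Step~1 there are exactly two components, so $y\in N(x)\subseteq L$. But one of the components is a vertex of $L\cap Q$ adjacent to $y$, which is impossible.

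Suppose that $x\in D\cap T$ has only one neighbor $a$ in $Q$. Then $a\in L$. A component of $Q-a$ meeting $D$ has all its neighbors in $(T-x)+a$. It is a pocket, as contracting $ax$ shows. This contradicts~\eqref{eq:min}.

\medskip\noindent\emph{Step 3. There are two vertices of degree $3$ in $L\cap Q$ with the same neighbors.}

Suppose not. We first show that $J$ is planar. Obtain $J^\circ$ by suppressing the vertices of degree $2$ in $L\cap Q$ and deleting parallel edges. By~\eqref{eq:surplus}, no two suppressed vertices have the same neighbors, so vertices of $D\cap Q$ keep degree at least $4$. Thus $J^\circ\neq V_8$, and $J^\circ$ is $3$-connected by Step~1. If it is nonplanar, Theorem~\ref{thm:wagner}\,b) gives a set $S$ of size three such that $J-S$ has three components, each adjacent to all of $S$. Two of them avoid $T$. Each of these is a pocket, because $S$ roots a clique with the help of the other two components. So both are single vertices of $L$ with neighborhood $S$, contrary to our assumption. Hence $J^\circ$ and $J$ are planar.

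Let $J_0$ be the bipartite graph obtained from $J$ by deleting the edges inside $T$. Put $\alpha=|L\cap Q|$, $\delta=|D\cap Q|$ and $\tau=|D\cap T|$. Step~2 gives $\alpha\ge1$, so $\alpha\le\delta+\tau-1$ by~\eqref{eq:surplus}. Using Step~2 again,
\[
|E(J_0)|\ \ge\ 4\delta+2\tau\ \ge\ 2\delta+2\alpha+2\ =\ 2|Q|+2 .
\]
A bipartite planar graph on $n\ge3$ vertices has at most $2n-4$ edges. Thus $|T|=3$, and $J_0$ attains this bound. If $T$ meets both $L$ and $D$, we can add an edge of $T$ to $J_0$. Otherwise we can add a new vertex adjacent to all of $T$, because the connected set $Q$ lies on one side of the triangle $T$. Either way we get a bipartite planar graph exceeding the bound. This proves Step~3.

\medskip
Let $p_1,p_2$ be these two vertices, let $x_1,x_2,x_3\in D$ be their neighbors, and put $Z=\{p_1,p_2,x_1,x_2,x_3\}$. Applying~\eqref{eq:surplus} to $S+p_1+p_2$ gives
\begin{equation}\label{eq:outside}
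|N(S)\setminus Z|\ge|S|\qquad\text{for all }S\subseteq (L\cap Q)\setminus Z .
\end{equation}

\noindent\emph{Step 4. $D\cap Q\subseteq Z$.}

Suppose not. Contract $Z$ to a vertex $q$. Put $q$ in $D$, and put it in $T$ if $Z$ meets $T$. Condition~\eqref{eq:surplus} persists: it is unchanged for sets not adjacent to $Z$, and follows from~\eqref{eq:outside} for the others. The other hypotheses also persist, and fewer vertices lie outside the clique. So the new graph has a pocket $Q^*$ of the required form. Note that $N(Q^*)\subseteq L$.

If $q\notin Q^*$, then $Q^*$ is such a pocket in $J$ as well, a contradiction. So $q\in Q^*$, and $Z$ is a proper subset of $Q$. If $Q^*=\{q\}$, then $Z$ is a pocket. If $Q^*$ is a knot, then Lemma~\ref{lem:expand} gives $y\in Z$ such that the connected set $Z-y$ is a pocket. Both contradict~\eqref{eq:min}.

\medskip\noindent\emph{Step 5. $Q$ is a knot.}

Put $L_1=(L\cap Q)\setminus Z$. By Step~4, \eqref{eq:outside} and Hall's theorem, $L_1$ can be matched into $(D\cap T)\setminus Z$. The set $Z\cap Q$ is connected, and its neighbors lie in $L_1\cup(L\cap T)\cup(Z\cap T)$. Contracting the matching sends them to distinct vertices of $T$. So $Z\cap Q$ is a pocket, and $Q\subseteq Z$ by~\eqref{eq:min}.

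By Step~2, each $x_i\in Q$ now has at least two neighbors in $L\cap T$. In particular, at most one $x_i$ lies in $T$. Suppose that two of those in $Q$, say $x_1$ and $x_2$, have two common neighbors $a,b\in T$. Then $x_3$ is adjacent to both $a$ and $b$, or else to a third vertex $c$ of $T$. So the sets $\{a\}$, $\{b\}$, $\{x_1,p_1\}$, $\{x_2,p_2\}$, and $\{x_3\}$ or $\{x_3,c\}$ form a $K_5$-minor. Hence there are no two such common neighbors. This forces $T$ to consist of three vertices of $L$, and $x_1,x_2,x_3$ to be adjacent to the three different pairs in $T$. Thus the pocket $Q$ is a knot, and $J$ is not a counterexample.
\end{proof}

\begin{corollary}\label{cor:pocket}
If $G$ is $K_5$-minor-free, then every expanding pair contains a simple knot, or a component with a lobe that is a pocket of $G$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hall} to the incidence graph, with $L=A'$, $D=\cK'$ and $T=\emptyset$. A one-vertex pocket lifts to a component that is a pocket of $G$. Suppose that we get a knot which is not simple, say $x_1=K$ with $|K|>1$. Restore $K$ in the incidence graph and apply Lemma~\ref{lem:expand}. It gives $y\in K$ such that the components of $K-y$ are pockets of this minor, and hence of $G$. These components are lobes.
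\end{proof}

\section{Resolving the pockets}\label{sec:local}

In this section $k=4$ and $G$ is $K_5$-minor-free.

\begin{lemma}\label{lem:tip}
If a lobe of $K$ is a pocket of $G$, then so is a tip of $K$.
\end{lemma}

\begin{proof}
Let $X$ be a minimal lobe that is a pocket, and suppose that $y$ is a cutvertex of $Y$. We find a smaller lobe $X'$ that is a pocket of the torso of $X$.

If $X$ has a root $z$, then $y\ne z$. Let $X'$ be a component of $Y-y$ not containing $z$. Then $N(X')\subseteq T_0+y$. The connected set $Y-X'$ contains $y$ and $z$, so in the torso it is adjacent to all of $T_0$. Thus $X'$ is a pocket.

If $X=K$, let $X'$ be a component of $K-y$ with the fewest neighbors in $T$, and let $X''$ be another component. Let $T'$ and $T''$ be their sets of neighbors in $T$. If $|T'|=3$, then $X'+y$, $X''$ and the vertices of $T$ form a $K_5$-minor. So $|T'|\le2$. If $T'\subseteq T''$, then $X''+y$ is adjacent to all of $T'$. Otherwise there is $t\in T''\setminus T'$, and $X''+y+t$ is adjacent to all of $T'$. Again $X'$ is a pocket.
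\end{proof}

\begin{lemma}\label{lem:wheel}
Let $J$ be $K_5$-minor-free, and let $T\neq V(J)$ be a clique with $|T|\le3$. Then some vertex $x\notin T$ has degree at most $3$, or has degree $4$ or $5$ and the following property: for some cycle $C$ with vertex set $N(x)$, the graph $J\cup C$ is $K_5$-minor-free.
\end{lemma}

\begin{proof}
Take a supergraph and a decomposition as in Theorem~\ref{thm:wagner}\,a), with no bag contained in another. Root the tree at a bag containing $T$, and consider a bag without children. Let $T'$ be its intersection with its parent, or $T'=T$ if there is only one bag. The vertices of this bag outside $T'$ lie in no other bag, and are not in $T$.

If the bag induces $V_8$ or has at most three vertices, any of these vertices has degree at most $3$. Otherwise the bag is planar and has at least four vertices of degree at most $5$, by Euler's formula for a triangulation containing it. Let $x$ be one of them outside $T'$. If $x$ has degree $4$ or $5$ in $J$, delete the edges at $x$ that are not in $J$, and join consecutive neighbors of $x$ in a plane drawing of the bag. The bag stays planar, so Theorem~\ref{thm:wagner}\,a) applies.
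\end{proof}

\begin{lemma}\label{lem:local}
If a tip $X$ of $K$ is a pocket of $G$, then $K$ is reducible.
\end{lemma}

\begin{proof}
The torso $J$ of $X$ is $K_5$-minor-free. By Lemma~\ref{lem:easy}, we may assume that no vertex of $X$ is easy. If $|Y|=1$, its vertex is easy by~\eqref{eq:trim}. Suppose that $Y$ is a triangle. A vertex of $X$ with one or two neighbors in $A$ is easy. At most one vertex of $X$ has three such neighbors, since $J$ contains no $K_5$, and none does if there is a root. So two vertices of $X$ have no neighbor in $A$, which is impossible as $G$ is trimmed.

Thus $|Y|\ge5$. By Observation~\ref{obs:closed} and Lemma~\ref{lem:ear}\,c), all vertices of $X$ have degree at least $4$. Lemma~\ref{lem:wheel} gives $x\in X$ of degree $4$ or $5$ and a cycle $C$ on $N(x)$ such that $J'=J\cup C$ is $K_5$-minor-free. We use the following fact in $J'$ and in its minors.
\begin{itemize}
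\item[($*$)] If $x$ is adjacent to all vertices of a cycle $t_1t_2t_3t_4$, then there are no disjoint $t_1$--$t_3$ and $t_2$--$t_4$ paths avoiding $x$.
\end{itemize}
Indeed, such paths would complete a $K_5$-minor.

\medskip\noindent\emph{Case 1. The vertex $x$ is not closed, or has degree $5$.}

Let $\Pi$ be a partition of $T_0$; we find a solution. Take as cells $\{x\}$, the classes of $\Pi$, and the edges of a perfect matching of $Y-x$. We can choose the matching so that some cell contains exactly one neighbor of $x$. This is clear if $x$ is not closed. If $x$ is closed, then Lemma~\ref{lem:ear}\,c) shows that it has four neighbors in $Y$, and hence exactly one in $T_0$.

Suppose that at most three cells meet $N(x)$. Add $x$ to a cell containing exactly one of its neighbors, take a cell coloring of $J'$, and recolor $x$ with a color absent from $N(x)$. This is a solution.

Suppose that at least four cells meet $N(x)$. Let $H$ be obtained from $J'$ by contracting the cells, and color $H$ properly with four colors. If three colors appear on $N(x)$, then one of them appears only once, as $|N(x)|\le5$, and we have a solution. The image of $C$ in $H$ is a $5$-cycle, or a $4$-cycle, or contains a triangle. So in the remaining case it is a cycle $t_1t_2t_3t_4$, colored $1,2,1,2$ say. By ($*$) and symmetry, no path in $H-x$ with colors $1$ and $3$ joins $t_1$ to $t_3$. Exchange these colors on the Kempe chain of $H-x$ containing $t_1$, and give $x$ color $4$. The coloring is proper and has three colors on $N(x)$, so we again have a solution. Lemma~\ref{lem:solution} finishes this case.

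\medskip\noindent\emph{Case 2. The vertex $x$ is closed and has degree $4$.}

By Lemma~\ref{lem:ear}\,c), $N(x)\subseteq Y$. Write $C=u_1u_2u_3u_4$, and fix a perfect matching $M$ of $Y-x$. If an ear joins two consecutive vertices of $C$, then Lemma~\ref{lem:triple} applies to $J'$. We assume that there is no such ear, and derive a contradiction.

Suppose first that two opposite vertices, say $u_1$ and $u_3$, are joined by a path $P$ that is an ear or an edge of $G$. By ($*$), $u_2u_4$ is not an edge, and any ear from $u_2$ to $u_4$ meets the interior of $P$. Follow such an ear from $u_2$ to its first vertex on $P$, and continue along $P$, starting with the edge of $M$ at that vertex. This gives an ear from $u_2$ to $u_1$ or $u_3$, which we have excluded. So no ear ends at $u_2$ or $u_4$. By Lemma~\ref{lem:ear}\,a), each of $u_2,u_4$ has at most three neighbors in $Y$. Each is therefore the root or has a neighbor in $T_0$. At most one is the root, so $T_0\ne\emptyset$, and both have neighbors in the clique $T_0$ of $J$. This gives a $u_2$--$u_4$ path avoiding $P$ and $x$, contrary to ($*$).

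Hence there are no ears, so $Y=N[x]$, and each $u_i$ has at most three neighbors in $Y$. If $u_i\in X$, then it has a neighbor in $T_0$. If it had only one, it would be easy, because a perfect matching of $Y-u_i$ has just two edges. So each $u_i\in X$ has at least two neighbors in $T_0$. The root, if present, is adjacent in $J$ to all of $T_0$, so it has two such neighbors as well.

As $|T_0|\le3$, some two vertices $u_i,u_j$ have two common neighbors $a,b\in T_0$. Let $u_\ell\ne u_i$ be a neighbor of $u_j$ on $C$. It is adjacent to both $a$ and $b$, or else to a third vertex $c\in T_0$. Now $\{a\}$, $\{b\}$, $\{u_i,x\}$, $\{u_j\}$, and $\{u_\ell\}$ or $\{u_\ell,c\}$ form a $K_5$-minor of $J'$, a contradiction.
\end{proof}

\section{Bounded treewidth}\label{sec:tw}

In this section $G$ has treewidth at most $w$, and $k=w+1$. We use standard facts on chordal graphs~\cite{Diestel}. A graph has treewidth at most $w$ if and only if it is a spanning subgraph of a chordal graph with no clique on more than $k$ vertices. Such a chordal graph is minor-$k$-colorable. It has an \emph{elimination order}, in which the later neighbors of every vertex form a clique of size at most $w$, and this order can be chosen to end with any prescribed clique.

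\begin{lemma}\label{lem:twglobal}
Every expanding pair $(A',\cK')$ contains a component with a tip whose torso has treewidth at most $w$.
\end{lemma}

\begin{proof}
For each $K\in\cK'$, select tips as follows. If $K$ has no cutvertex, select $K$. Otherwise select each end-block of $K$ minus its cutvertex; there are at least two of these. The selected tips are pairwise disjoint.

Fix a chordal supergraph $G^+$ as above, with an elimination order. Let $X$ be the selected tip whose last vertex $v$ comes earliest, and let $K$ be its component. Let $S$ be the component containing $v$ in the subgraph of $G^+$ induced by $v$ and the earlier vertices. Then $X\subseteq S$, and no other selected tip is contained in $S$. Every vertex of $N_{G^+}(S)$ is later than $v$ and adjacent to $v$. Indeed, otherwise a shortest path to it from $v$ through $S$ could be shortened at its earliest vertex. Hence $N_{G^+}(S)$ is a clique of $G^+$.

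As the pair is expanding, $A'$ can be matched into $\cK'-K$. To each $a\in T_0$ assign the set consisting of $a$ and its matched component. To the root, if there is one, assign $K-X$. These sets are connected, pairwise disjoint, and disjoint from $X$. Each contains a neighbor of $X$ and a selected tip other than $X$, so each meets $N_{G^+}(S)$. Thus $T$ roots a clique in $G^+-X$, and the torso of $X$ is a minor of $G^+$.
\end{proof}

\begin{lemma}\label{lem:twlocal}
If the torso of a tip $X$ of $K$ has treewidth at most $w$, then $K$ is reducible.
\end{lemma}

\begin{proof}
Extend the torso to a chordal graph $J'$ as above, and take an elimination order ending with $T$. Its first vertex $x$ lies in $X$, and $N_G(x)$ is a clique of $J'$ of size at most $k-1$. By Lemma~\ref{lem:easy} and Observation~\ref{obs:closed}, we may assume that $x$ is closed and has no neighbor in $A$. If $Y\neq N_G[x]$, then an ear exists by Lemma~\ref{lem:ear}\,a), and Lemma~\ref{lem:triple} applies.

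So let $Y=N_G[x]$. Then $Y$ is a clique of $J'$, and $|Y|\le k$. By~\eqref{eq:trim}, some vertex of $X$ has a neighbor in $A$. Let $y$ be the first such vertex in the order, and let $a\in A$ be a neighbor of $y$. As $y\neq x$, we have $3\le|Y|\le k$. Let $M$ be the union of perfect matchings of $Y-y$ and of $K-Y$. The plan consists of $\{y,a\}$, the edges of $M$, and the other vertices of $N(K)$ as single cells.

Call an edge of $M$ in $Y$ \emph{early} if both its ends precede $y$. The ends of an early edge lie in $X$ and have no neighbor outside $Y$. Every group at $y$ other than an early edge contains a later $J'$-neighbor of $y$, so there are at most $k-1$ such groups. Given a compatible coloring, recolor $y$ with a color absent from these groups. Then recolor the early edges one at a time. For each, avoid the colors of $a$, of $y$, and of the other edges of $M$ in $Y$. This excludes at most $2+(|Y|-3)/2\le k-1$ colors.

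Now $y$ sees the color of $a$ exactly once, the other vertices of $K$ are anchored, and no edge between $K$ and $A$ is monochromatic.
\end{proof}

\section{Completing the main proofs}\label{sec:completing}

\begin{theorem}[Existence part of Theorem~\ref{thm:main}]\label{thm:exist}
Every $K_5$-minor-free graph has a CFON $4$-coloring.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trim}, we may assume that the graph is trimmed. By Corollary~\ref{cor:pocket} and Lemmas~\ref{lem:tip} and~\ref{lem:local}, every expanding pair contains a reducible component or a simple knot. Apply Proposition~\ref{prop:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Again we may assume that the graph is trimmed. By Lemmas~\ref{lem:twglobal} and~\ref{lem:twlocal}, every expanding pair contains a reducible component, so Proposition~\ref{prop:global} applies with $k=w+1$. The $K_4$-minor-free graphs are those of treewidth at most $2$.
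\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apex}]
Use induction on $j$; the case $j=0$ is Theorem~\ref{thm:exist}. Let $j\ge1$. By Lemma~\ref{lem:trim} we may assume that $G$ is trimmed for $k=4+j$. Choose $s$ so that $G-s$ satisfies the hypothesis for $j-1$.

We claim that $s$ has a neighbor $t$ such that no vertex has neighborhood $\{s,t\}$. Take any neighbor $t$. If it fails because $N(u)=\{s,t\}$, try $u$ instead. If $u$ fails too, then $N(t)=\{s,u\}$, and the set $\{t,u\}$ shows that $G$ is not trimmed.

Color $G-\{s,t\}$ with $3+j$ colors by induction, and give $s$ and $t$ one new color. These two vertices are anchored. Every other vertex is satisfied by an old color or has degree one.
\end{proof}

\section{Finding the coloring algorithmically}\label{sec:algo}

\begin{theorem}[Algorithmic part of Theorem~\ref{thm:main}]
A CFON $4$-coloring of a $K_5$-minor-free graph can be computed in polynomial time.
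\end{theorem}

\begin{proof}
The algorithm has three phases.
\begin{enumerate}[label=(\roman*)]
\item Trim the graph as in Lemma~\ref{lem:trim}, recording the removed sets, and compute $A$ and $\cK$.

\item Run the loop in Proposition~\ref{prop:global}. A set $S$ for step (1) is found, if it exists, by duplicating each vertex of $A'$ in turn and testing Hall's condition. If there is none, search for a lobe that is a pocket. There are polynomially many lobes, and each can be tested by Lemma~\ref{lem:triangle}. If no lobe is a pocket, Corollary~\ref{cor:pocket} guarantees a simple knot, which we find by inspection.

Otherwise take a minimal pocket lobe, which is a tip by the proof of Lemma~\ref{lem:tip}. The proof of Lemma~\ref{lem:local} uses non-easiness only for vertices of degree at most $4$. If one of these is easy, take the plan of Lemma~\ref{lem:easy}. If not, take the plan of Lemma~\ref{lem:solution}. For a vertex of bounded degree, testing whether it is easy or closed, and finding an ear with given ends, take a bounded number of perfect matching computations.

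\item Properly $4$-color the contracted graph, and repair the knots and the reducible components. Beyond matching computations, a component needs at most one application of Lemma~\ref{lem:wheel}, one $4$-coloring of a $K_5$-minor-free graph, and one Kempe exchange. Finally, color the sets removed in (i) in reverse order.
\end{enumerate}
Each phase takes polynomial time.
\end{proof}

\section{Concluding remarks and questions}\label{sec:concl}

The natural common strengthening of our two theorems would remove the extra color from the bound of Huang, Guo and Yuan in general.

\begin{conjecture}\label{conj}
For every $k$, every minor-$k$-colorable graph has a CFON coloring with $k$ colors.
\end{conjecture}

We have proved this for $k\le4$. For larger $k$ we have proved it only for graphs of treewidth less than $k$, and for graphs that become $K_5$-minor-free after deleting $k-4$ vertices. Sections~\ref{sec:reducible} and~\ref{sec:lobes} apply to every $k$. What is missing is a way to find a reducible component without a structure theorem.

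The first open case is that of $K_6$-minor-free graphs, which are properly $5$-colorable by~\cite{RST}. Corollary~\ref{cor:apex} covers apex graphs and therefore, by~\cite{KNTW}, all sufficiently large $6$-connected $K_6$-minor-free graphs. The conjecture would also imply that, on every surface, CFON colorings need no more colors than proper colorings. We leave this open for all surfaces other than the sphere.

\end{document}
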